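# Local well-posedness of the thermal quasi-geostrophic equations from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisan, Holm, Luesink, Mensah and Pan proved that the thermal quasi-geostrophic equations on the torus have a unique maximal strong solution for data in $H^3\times H^2$. We give a short, self-contained proof. Once the Coriolis parameter and the bathymetry are counted among the unknowns, a translate of a solution is again a solution. The inequality that proves uniqueness, applied to a solution and its own translate, then gives both the a priori bound and strong continuity in time. No abstract existence theorem, separate top-order estimate, mollifier commutator or time reversal is needed.

## 1. Introduction

### 1.1 The theorem

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider

$$
\partial_t b+u\cdot\nabla b=0,\qquad
\partial_t\omega+u\cdot\nabla\omega=(u-a)\cdot\nabla b,\qquad
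u=K_\alpha(\omega-f), \tag{1}
$$

where

$$K_\alpha=\nabla^\perp(\Delta-1)^{-1}(1-\alpha\Delta)^{-1},\qquad \alpha\ge0 .$$

The Coriolis parameter $f\in H^2$ and the divergence-free bathymetric field $a\in H^3$, called $\mathbf u_h$ in [1], are given. For $\alpha=0$ this is the thermal quasi-geostrophic (TQG) system. For $\alpha>0$ it is the $\alpha$-TQG system.

Let $\|\cdot\|_0$ be the $L^2$ norm, and define the $H^k$ norms by

$$\|w\|_{k+1}^2=\|w\|_k^2+\|\partial_1w\|_k^2+\|\partial_2w\|_k^2 .$$

The Fourier weight of $\|\cdot\|_k^2$ is $(1+|\xi|^2)^k$, and $\langle\cdot,\cdot\rangle_k$ is the associated inner product.

We append to (1) the equations $\partial_tf=0$ and $\partial_ta=0$, and take $U=(b,\omega,f,a)$ as the unknown. We use the Hilbert spaces

$$X=H^3\times H^2\times H^2\times H^3,\qquad Y=H^2\times H^1\times H^1\times H^2,$$

whose last factors are $\mathbb R^2$-valued. Thus

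$$\|U\|_X^2=\|U\|_Y^2+\|\partial_1U\|_Y^2+\|\partial_2U\|_Y^2. \tag{2}$$

A *strong solution* on $[0,T]$ is a solution in $C([0,T];X)\cap C^1([0,T];Y)$.

**Theorem 1.** *There is an absolute constant $C_0$ such that the following hold for every $\alpha\ge0$ and $U_0\in X$.*

**(a) Existence.** *If $R>0$ and $\|U_0\|_X\le R$, there is a strong solution with $U(0)=U_0$ on $[0,T_R]$, where $T_R=1/(4C_0R)$. It satisfies $\|U(t)\|_X\le2R$.*

**(b) Stability and uniqueness.** *Any two strong solutions on $[0,T]$ satisfy*

$$\|U(t)-V(t)\|_Y\le\|U(0)-V(0)\|_Y\,\exp\Big(C_0\int_0^t\big(\|U\|_X+\|V\|_X\big)\,dr\Big).$$

**(c) Maximal solution.** *There is a unique maximal strong solution $U\in C([0,T_*);X)$ with $U(0)=U_0$. If $T_*<\infty$, then*

$$\|U(t)\|_X\ge\frac1{4C_0(T_*-t)}\qquad(0\le t<T_*).$$

This contains the main result of [1], namely Theorems 2.10, 2.11, 2.14, 2.15 and Corollary 2.13 there. Since $u$ and $a$ are divergence free, (1) agrees with the conservative integral form in [1, Definition 2.5]. Spatial means are conserved, and we need not assume that they vanish. Since $f$ and $a$ are constant in time, the blow-up in (c) is that of $\|b\|_3+\|\omega\|_2$.

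The stability constant needs a comment. Theorem 2.11 of [1] is worded with a constant depending only on the norms of the data, while its proof gives a constant depending on the norms of the solutions over $[0,T]$. Part (b) gives the latter on every interval. With (a), it gives the former on the interval of local existence, with factor $e^{4C_0Rt}$. The wording should not be read as applying to arbitrary intervals: applied to translates, it would exclude blow-up when $f=a=0$, whereas [1] leaves global existence open.

### 1.2 Previous proofs

The proof in [1] has four parts:

1. Energy estimates for the convective terms at the top order $H^3\times H^2$.
2. The abstract existence theorem of Kato and Lai [8], which yields a weakly continuous solution.
3. A second set of estimates, using Moser-type commutator bounds, for the difference of two solutions in $H^2\times H^1$.
4. An upgrade to strong continuity, by restarting at each time, invoking uniqueness and reversing time.

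Later work treats stochastic TQG by Galerkin approximation and commutator estimates [4], a Beale–Kato–Majda criterion [5], and analytic solutions [11].

The usual textbook proofs for related systems also have separate top-order and difference estimates. They obtain strong continuity by time reversal [10, Ch. 3], or by commuting a mollifier through the equation to show that the norm is continuous [13, Ch. 16].

The Bona–Smith method [3], frequency envelopes [6] and nonlinear interpolation [2] also give continuous dependence in the top norm, at the price of an estimate in a still higher norm.

For the Boussinesq equations there is a Lagrangian ODE formulation [7]. Its direct analogue here involves the map $\varphi\mapsto f\circ\varphi$, which need not be Lipschitz into $H^2$ when $f$ is only in $H^2$.

### 1.3 What is new

Our contribution is the proof in Sections 2 and 3. Of the four parts above we keep only the difference estimate, which we derive from the product rule. Translation invariance turns it into a two-sided inequality for $\|U(t)\|_X^2$. This inequality applies both to Galerkin approximations and to solutions that are merely bounded in $X$. For the former it is the a priori bound, and for the latter it yields strong continuity.

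Beyond elementary Fourier series and integration theory, the proof uses only:

- the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$;
- finite-dimensional ODE theory and Grönwall's lemma;
- the theorems of Arzelà–Ascoli and Dini.

Comparing a solution with its translate is an old idea. It underlies Nirenberg's difference quotients [12] and the derivation of $BV$ bounds from Kruzhkov's $L^1$ contraction [9]. Ifrim and Tataru [6] stress that the linearized estimate is the fundamental one, and deducing strong continuity from continuity of the norm is standard [13]. The simplification here is to make one estimate do all of this work.

Section 4 is not needed for Theorem 1. It shows that the same tools recover and strengthen the convergence and blow-up results of [1], and give continuous dependence in $X$.

Throughout, $C$ denotes an absolute constant, independent of $\alpha$, which may change from line to line.

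## 2. The inequality

**Lemma 2.** *Let $k\in\{0,1,2\}$. Then*

$$\|gw\|_k\le C\|g\|_2\|w\|_k. \tag{3}$$

*If $v\in H^3$ is divergence free and $w\in H^{k+1}$, then*

$$|\langle v\cdot\nabla w,w\rangle_k|\le C\|v\|_3\|w\|_k^2. \tag{4}$$

*Proof.* By density we may take all functions smooth.

For $k=0$, (3) follows from $H^2\subset L^\infty$. For $k=1$, use $\partial_j(gw)=g\,\partial_jw+w\,\partial_jg$ and

$$\|w\,\partial_jg\|_0\le\|w\|_{L^4}\|\partial_jg\|_{L^4}\le C\|w\|_1\|g\|_2 .$$

For $k=2$, apply the case $k=1$ to $gw$, $g\,\partial_jw$ and $w\,\partial_jg$.

For $k=0$, the left side of (4) vanishes by integration by parts. For $k=1,2$,

$$\langle v\cdot\nabla w,w\rangle_k=\langle v\cdot\nabla w,w\rangle_{k-1}+\sum_j\langle v\cdot\nabla\partial_jw,\partial_jw\rangle_{k-1}+\sum_j\langle\partial_jv\cdot\nabla w,\partial_jw\rangle_{k-1}.$$

Bound the first two terms by induction and the last by (3). ∎

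Write the system as $U'=F(U):=B(U,U)$, where $B$ is the bilinear map

$$B(U,\tilde U)=\big(-u\cdot\nabla\tilde b,\ -u\cdot\nabla\tilde\omega+(u-a)\cdot\nabla\tilde b,\ 0,\ 0\big),\qquad u=K_\alpha(\omega-f).$$

Because $f$ and $a$ are components of $U$, the maps $B$ and $F$ commute with translations.

The field $u$ is divergence free. The symbol of $K_\alpha$ has modulus at most $(1+|\xi|^2)^{-1/2}$, so $\|u\|_{k+1}\le\|\omega-f\|_k$. By (3) with $k=0$, the map $B:Y\times Y\to L^2$ is bounded. Hence $F:Y\to L^2$ is Lipschitz on bounded sets.

**Lemma 3.** *There is an absolute constant $C_0$ such that, for $U,\tilde U\in X$,*

$$\|B(U,\tilde U)\|_Y\le C(\|u\|_2+\|a\|_2)\|\tilde U\|_X\le C_0\|U\|_Y\|\tilde U\|_X, \tag{5}$$

$$|\langle B(U,\tilde U),\tilde U\rangle_Y|\le C(\|u\|_3+\|a\|_3)\|\tilde U\|_Y^2\le C_0\|U\|_X\|\tilde U\|_Y^2. \tag{6}$$

*Consequently, for all $U,V\in X$,*

$$|\langle F(U)-F(V),U-V\rangle_Y|\le C_0\big(\|U\|_X+\|V\|_X\big)\|U-V\|_Y^2. \tag{$*$}$$

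*Proof.* By (3),

$$\|u\cdot\nabla\tilde b\|_2\le C\|u\|_2\|\tilde b\|_3,\qquad
\|u\cdot\nabla\tilde\omega\|_1\le C\|u\|_2\|\tilde\omega\|_2,\qquad
\|(u-a)\cdot\nabla\tilde b\|_1\le C\|u-a\|_2\|\tilde b\|_2 .$$

This gives (5). For (6), apply (4) to $\langle u\cdot\nabla\tilde b,\tilde b\rangle_2$ and $\langle u\cdot\nabla\tilde\omega,\tilde\omega\rangle_1$, and use the third bound above for $\langle(u-a)\cdot\nabla\tilde b,\tilde\omega\rangle_1$. Finally,

$$F(U)-F(V)=B(U-V,U)+B(V,U-V).$$

Applying (5) to the first term and (6) to the second gives $(*)$. ∎

## 3. Proof of Theorem 1

Let $P_N$ be the projection onto the Fourier modes $|\xi|\le N$, and let $P_\infty=I$. These projections are orthogonal in $L^2$, $Y$ and $X$, and they commute with translations.

For $N\le\infty$, an *$N$-solution* is a curve $U\in C([0,T];Y)\cap C^1([0,T];L^2)$ such that

$$U'=P_NF(U),\qquad P_NU=U,\qquad \sup_{0\le t\le T}\|U(t)\|_X<\infty .$$

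Every strong solution is an $\infty$-solution.

**Lemma 4.** *Let $U,V$ be $N$-solutions and $W=U-V$. For $0\le s\le t\le T$,*

$$\Big|\,\|W(t)\|_Y^2-\|W(s)\|_Y^2\Big|\le2C_0\int_s^t\big(\|U\|_X+\|V\|_X\big)\|W\|_Y^2\,dr, \tag{7}$$

$$\Big|\,\|U(t)\|_X^2-\|U(s)\|_X^2\Big|\le4C_0\int_s^t\|U\|_X^3\,dr. \tag{8}$$

*Proof.* Each Fourier coefficient of $U$ and $V$ is $C^1$ in time. So the integrands are measurable, and for finite $M$,

$$\|P_MW(t)\|_Y^2-\|P_MW(s)\|_Y^2=2\int_s^t\langle F(U)-F(V),P_MW\rangle_Y\,dr .$$

Here $P_N$ has dropped out because $P_NW=W$. By (5), $F(U)$ and $F(V)$ are bounded in $Y$. Let $M\to\infty$ by dominated convergence and apply $(*)$. This gives (7).

For $\varepsilon>0$ put

$$\tau_jU=U(\cdot+\varepsilon e_j),\qquad D_j=\frac{\tau_j-I}{\varepsilon},\qquad
E_\varepsilon=\|U\|_Y^2+\|D_1U\|_Y^2+\|D_2U\|_Y^2 .$$

The curves $0$, $\tau_1U$ and $\tau_2U$ are $N$-solutions, and $\|\tau_jU\|_X=\|U\|_X$. Take each of them as $V$ in (7), divide the last two inequalities by $\varepsilon^2$, and add:

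$$|E_\varepsilon(t)-E_\varepsilon(s)|\le4C_0\int_s^t\|U\|_X\,E_\varepsilon\,dr .$$

The symbol $(e^{i\varepsilon\xi_j}-1)/\varepsilon$ of $D_j$ has modulus at most $|\xi_j|$ and tends to $i\xi_j$ as $\varepsilon\to0$. By (2) and Parseval's identity, at every time $E_\varepsilon\le\|U\|_X^2$ and $E_\varepsilon\to\|U\|_X^2$. This gives (8). ∎

**Proof of (a).**

*Approximation.* For finite $N$, solve the polynomial ODE

$$U_N'=P_NF(U_N),\qquad U_N(0)=P_NU_0$$

in the finite-dimensional space $P_NX$. By (8), $\frac d{dt}\|U_N\|_X^2\le4C_0\|U_N\|_X^3$. Hence, as long as $U_N$ exists and $t\le T_R$,

$$\|U_N(t)\|_X\le\frac R{1-2C_0Rt}\le2R .$$

So $U_N$ exists on $[0,T_R]$, and $\|U_N'\|_Y\le4C_0R^2$ there by (5).

*The limit.* The ball $\{\|V\|_X\le2R\}$ is compact in $Y$. Indeed, it is closed by Fatou's lemma, and it is totally bounded because $\|(I-P_M)V\|_Y\le\|V\|_X/M$. By Arzelà–Ascoli, a subsequence of $(U_N)$ converges in $C([0,T_R];Y)$ to a curve $U$ with values in this ball. Along it, $F(U_N)\to F(U)$ in $C([0,T_R];L^2)$. Passing to the limit in

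$$U_N(t)=P_N\Big(U_0+\int_0^tF(U_N)\,dr\Big)$$

shows that $U$ is an $\infty$-solution with $U(0)=U_0$.

*Continuity.* By (8), now with $N=\infty$, the function $\|U(t)\|_X^2$ is continuous. Therefore so are the functions

$$\|(I-P_M)U(t)\|_X^2=\|U(t)\|_X^2-\|P_MU(t)\|_X^2 .$$

They decrease to $0$ as $M\to\infty$, and by Dini's theorem they do so uniformly. Thus $U$ is a uniform limit in $X$ of the continuous curves $P_MU$, and $U\in C([0,T_R];X)$. By (5), $U'=F(U)\in C([0,T_R];Y)$.

**Proof of (b).** Apply Grönwall's lemma to (7) with $s=0$.

**Proof of (c).** Let $T_*$ be the supremum of the times $T$ for which a strong solution with datum $U_0$ exists on $[0,T]$. By (a), $T_*>0$. By (b), these solutions are restrictions of a single solution $U$ on $[0,T_*)$.

Suppose that $T_*<\infty$, and let $t<T_*$ and $R>\|U(t)\|_X$. Applying (a) with datum $U(t)$ continues $U|_{[0,t]}$ to a strong solution on $[0,t+T_R]$. Hence $T_R\le T_*-t$, that is, $R\ge1/(4C_0(T_*-t))$. Let $R\downarrow\|U(t)\|_X$.

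This completes the proof of Theorem 1. ∎

## 4. Complements

Let $Z=H^1\times L^2\times L^2\times H^1$.

**Theorem 5.**

**(a)** *Let $U,V$ be strong solutions on $[0,T]$ with parameters $\alpha,\beta\ge0$, both bounded by $R$ in $X$. Put $W=U-V$ and $\delta=|\alpha-\beta|$. Then*

$$\|W(t)\|_Z\le e^{CRt}\big(\|W(0)\|_Z+CR^2t\,\delta\big),\qquad
\|W(t)\|_Y\le e^{CRt}\big(\|W(0)\|_Y+CR^2t\,\delta^{1/2}\big).$$

**(b)** *Let $U$ be a strong solution on $[0,T]$ with parameter $\alpha$ and datum $U_0$. Suppose that $0\le\alpha_n\to\alpha$ and $U_0^n\to U_0$ in $X$. Then the corresponding solutions $U^n$ exist on $[0,T]$ for large $n$, and $U^n\to U$ in $C([0,T];X)$.*

**(c)** *If $\alpha>0$ and $T_*<\infty$, then*

$$\int_0^{T_*}\|\nabla b\|_{L^2}\,dt=\infty\qquad\text{and}\qquad\int_0^{T_*}\|\nabla u\|_{L^\infty}\,dt=\infty .$$

By (a) and (b), $\alpha$-TQG solutions converge to the TQG solution with the same data on every compact interval of its lifespan. The convergence holds:

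- with rate $\alpha$ in $H^1\times L^2$, as in [1, Proposition 4.1];
- with rate $\alpha^{1/2}$ in $H^2\times H^1$, where convergence was conjectured in [1, Remark 4.3];
- in $H^3\times H^2$ itself.

Part (c) implies the three blow-up criteria of [1, Section 5], since both $\|\nabla b\|_{L^\infty}$ and $\|\nabla b\|_1$ control $\|\nabla b\|_{L^2}$.

**Proof of (a).** Lemma 3 also holds one derivative lower:

$$\|B(U,\tilde U)\|_Z\le C(\|u\|_1+\|a\|_1)\|\tilde U\|_X,\qquad
|\langle B(U,\tilde U),\tilde U\rangle_Z|\le C\|U\|_X\|\tilde U\|_Z^2. \tag{9}$$

For the first bound, use (3) with $g=\nabla\tilde b$, together with $\|u\cdot\nabla\tilde\omega\|_0\le\|u\|_{L^4}\|\nabla\tilde\omega\|_{L^4}$. For the second, use (4) with $k=1$ and $k=0$, together with $\|(u-a)\cdot\nabla\tilde b\|_0\le C\|u-a\|_2\|\tilde b\|_1$. Hence $(*)$ holds with $Z$ in place of $Y$, up to the constant.

Indicating the parameter by a subscript, we have $W'=F_\alpha(U)-F_\alpha(V)+G$. Here, for $V=(b,\omega,f,a)$,

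$$G=F_\alpha(V)-F_\beta(V)=\big(-v\cdot\nabla b,\ -v\cdot\nabla\omega+v\cdot\nabla b,\ 0,\ 0\big),\qquad v=(K_\alpha-K_\beta)(\omega-f).$$

Since

$$\Big|\frac1{1+\alpha|\xi|^2}-\frac1{1+\beta|\xi|^2}\Big|\le\min(1,\delta|\xi|^2)\le\delta^{1/2}|\xi|,$$

we have $\|v\|_1\le CR\delta$ and $\|v\|_2\le CR\delta^{1/2}$. The first inequalities in (5) and (9) do not use the formula for $u$, so they apply with $(u,a)$ replaced by $(v,0)$. They give

$$\|G\|_Z\le CR^2\delta,\qquad\|G\|_Y\le CR^2\delta^{1/2}.$$

In either norm, $\frac12\frac d{dt}\|W\|^2\le CR\|W\|^2+\|G\|\,\|W\|$. Grönwall's lemma concludes the proof. ∎

**Proof of (b).** We control high frequencies by comparing a difference quotient with the derivative. With $D_j$ as in Lemma 4, put

$$L_j=D_j-\partial_j,\qquad\rho_\varepsilon(V)^2=\|L_1V\|_Y^2+\|L_2V\|_Y^2 .$$

For real $\theta$, the quantity $|e^{i\theta}-1-i\theta|$ is comparable to $|\theta|\min(1,|\theta|)$. Also, $\max_j|\xi_j|$ is comparable to $(1+|\xi|^2)^{1/2}$ for nonzero $\xi\in\mathbb Z^2$. So, with absolute constants,

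$$\rho_\varepsilon(V)\asymp\|\min(1,\varepsilon|\nabla|)V\|_X,$$

where the operator on the right has symbol $\min(1,\varepsilon|\xi|)$. In particular, $\rho_\varepsilon$ is a continuous seminorm on $X$, and

$$\|\tau_jV-V\|_X\le C\rho_\varepsilon(V),\qquad
\|(I-P_M)V\|_X\le C\rho_{1/M}(V),\qquad
\lim_{\varepsilon\to0}\rho_\varepsilon(V)=0. \tag{10}$$

Let $\|U_0\|_X\le R$, and let $V=U_N$ be a Galerkin solution from Section 3. Expanding $\tau_jF(V)=B(V+\varepsilon D_jV,V+\varepsilon D_jV)$ and using the product rule for $\partial_jF(V)$ gives

$$L_jF(V)=B(L_jV,V)+B(V,L_jV)+B(D_jV,\tau_jV-V).$$

Take the $Y$ inner product with $L_jV$ and sum over $j$. By (5), (6), (10) and $\|D_jV\|_Y\le\|V\|_X\le2R$,

$$\frac d{dt}\rho_\varepsilon(V)^2\le CR\,\rho_\varepsilon(V)^2 .$$

Since $RT_R$ is an absolute constant, $\rho_\varepsilon(U_N(t))\le C\rho_\varepsilon(U_0)$ on $[0,T_R]$. By (10), Fatou's lemma and uniqueness, the strong solution with datum $U_0$ satisfies

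$$\|(I-P_M)U(t)\|_X\le C\rho_{1/M}(U_0)\qquad(0\le t\le T_R), \tag{11}$$

uniformly in $\alpha$.

Now extend $U$ to its maximal interval and take $R=1+\max_{[0,T]}\|U\|_X$. For large $n$ we have $\|U_0^n\|_X\le R$. Then $U^n$ and $U$ exist on $[0,T_R]$ and are bounded there by $2R$. By (11), on that interval

$$\|U^n-U\|_X\le(1+M)\|U^n-U\|_Y+C\rho_{1/M}(U_0^n)+C\rho_{1/M}(U_0).$$

Let $n\to\infty$ using (a), and then let $M\to\infty$ using (10). This gives $U^n\to U$ in $C([0,T_R];X)$. Repeat the argument, with the same $R$, from each of the finitely many times $T_R,2T_R,\dots$ that lie in $[0,T]$. ∎

**Proof of (c).** For $\alpha>0$, the symbol of $K_\alpha$ gives $\|u\|_3\le C_\alpha\|\omega-f\|_0$. Therefore

$$\frac d{dt}\|\omega\|_0^2\le2\|u-a\|_{L^\infty}\|\nabla b\|_0\|\omega\|_0\le C_{\alpha,f,a}\big(1+\|\omega\|_0^2\big)\|\nabla b\|_0 .$$

Suppose that $\int_0^{T_*}\|\nabla b\|_0\,dt<\infty$. Then $\|\omega\|_0$ is bounded, so $\|u\|_3+\|a\|_3\le A$ on $[0,T_*)$ for some $A$.

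Repeat the proof of (8), using the first inequalities in (5) and (6) and the bound $\|D_ju\|_2+\|D_ja\|_2\le A$. They bound $|\langle F(U)-F(V),U-V\rangle_Y|$ by $CA\|U\|_X^2$ for $V=0$, and by $CA\varepsilon^2\|U\|_X^2$ for $V=\tau_jU$. Hence

$$\|U(t)\|_X^2\le\|U_0\|_X^2+CA\int_0^t\|U\|_X^2\,dr .$$

By Grönwall's lemma $\|U\|_X$ is bounded on $[0,T_*)$, contradicting Theorem 1(c). So the first integral diverges.

Finally,

$$\frac d{dt}\|\nabla b\|_0^2=-2\sum_j\langle\partial_ju\cdot\nabla b,\partial_jb\rangle_0\le2\|\nabla u\|_{L^\infty}\|\nabla b\|_0^2 .$$

If the second integral were finite, $\|\nabla b\|_0$ would be bounded and the first integral would be finite too. ∎
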